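\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{quesa*}{Question A}
\newtheorem*{quesb*}{Question B}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\roundup}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title[The Noether inequality for the second plurigenus]{The Noether inequality for the second plurigenus of threefolds}
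\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $P_2(X) \le \roundup{\frac{11}{4}\vol(X) + \frac{9}{2}}$ for every $3$-fold $X$ of general type. When $P_2(X) \ge 34$, the round-up can be removed, that is, $\vol(X) \ge \frac{4}{11}P_2(X) - \frac{18}{11}$. Both coefficients and the number $34$ are optimal, and in this range equality holds exactly for the $3$-folds on the Noether line $\vol(X) = \frac{4}{3}p_g(X) - \frac{10}{3}$. As a consequence, we obtain a Noether inequality with a positive contribution from each non-Gorenstein point, valid for all minimal $3$-folds of general type.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Varieties are projective unless we are working locally.

\subsection{Motivation}
For a minimal surface $S$ of general type and $m \ge 2$, the plurigenus $P_m(S)$ is determined by $K_S^2$ and $\chi(\CO_S)$. Noether's inequality $K_S^2 \ge 2p_g(S) - 4$ therefore gives the optimal bound for every plurigenus in terms of the volume. For example,
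$$
K_S^2 \ge \frac{2}{3}P_2(S) - 2.
$$

For a minimal $3$-fold $X$ of general type, the Noether inequality reads
\begin{equation} \label{eq: Noether}
	K_X^3 \ge \frac{4}{3}p_g(X) - \frac{10}{3}.
\end{equation}
Examples with equality were found by M. Kobayashi \cite{Kobayashi}. The inequality was proved by J. Chen, M. Chen and C. Jiang \cite{CCJ} for $p_g(X) \ge 11$, and the last open cases were settled by M. Chen, Y. Hu and C. Jiang \cite{CHJ}. In contrast with the surface case, \eqref{eq: Noether} does not bound the next plurigenus. Indeed, M. Reid's Riemann--Roch formula \cite[Corollary 10.3]{Reid} gives
\begin{equation} \label{eq: RR}
	P_2(X) = \frac{1}{2}K_X^3 + 3\chi(\omega_X) + l_2(X), \qquad l_2(X) = \sum_Q \frac{b_Q(r_Q - b_Q)}{2r_Q},
\end{equation}
where $Q$ runs over the points $\frac{1}{r_Q}(1, -1, b_Q)$ in the basket of $X$, and \eqref{eq: Noether} carries no information on $l_2(X)$. This leads to two questions.

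\begin{quesa*}
	What is the optimal inequality of the form $K_X^3 \ge aP_2(X) - b$ for minimal $3$-folds $X$ of general type?
\end{quesa*}

\begin{quesb*}
	For which $3$-folds is it an equality?
\end{quesb*}

Inequalities of this form are a standard tool in the explicit geometry of $3$-folds, since through \eqref{eq: RR} they restrict both the volume and the singularities (see \cite{Chen04,Chen07,CHJ}). The general estimates that we know of are $K_X^3 \ge \frac{1}{4}(P_2(X) - 3)$ when the bicanonical map is generically finite (see the proof of \cite[Lemma 5.3]{CHJ}) and those of J. Chen and M. Chen \cite[\S 3]{CC} otherwise. The latter give $K_X^3 \ge \frac{1}{8}(P_2(X) - 2)$ when the bicanonical image is a surface. The closest earlier result is due to Y. Hu and T. Zhang \cite[\S 3.2]{HZ}. They obtained a sharp upper bound for $P_2(X)$ in terms of $K_X^3$ and $p_g(X)$, assuming that $X$ is fibered over $\PP^1$ by $(1,2)$-surfaces, that its canonical image is a surface, and that $K_X^3 < \frac{4}{3}p_g(X) - \frac{17}{6}$. By a \emph{$(1,2)$-surface} we mean a smooth surface of general type with volume $1$ and geometric genus $2$.

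In this paper we answer both questions, with no hypothesis on the geometric genus, the canonical map or the singularities.

\subsection{The optimal inequality}
Our answer to Question A is as follows.

\begin{theorem} \label{thm: main1}
	Let $X$ be a minimal $3$-fold of general type.
	\begin{itemize}
		\item [(1)] We have $11K_X^3 > 4P_2(X) - 22$. Equivalently,
		$$
		P_2(X) \le \roundup{\frac{11K_X^3 + 18}{4}}.
		$$
		\item [(2)] If $P_2(X) \ge 34$, then
		\begin{equation} \label{eq: main}
			K_X^3 \ge \frac{4}{11}P_2(X) - \frac{18}{11}.
		\end{equation}
	\end{itemize}
\end{theorem}

There is a minimal $3$-fold with $P_2(X) = 33$ and $K_X^3 = \frac{301}{30}$, constructed by M. Chen, C. Jiang and B. Li \cite[Table 10, No. 10]{CJL}. It violates \eqref{eq: main}. Hence the round-up in (1) is necessary, and the number $34$ in (2) cannot be lowered.

The next theorem answers Question B.

\begin{theorem} \label{thm: main2}
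	Let $X$ be a minimal $3$-fold of general type with $P_2(X) \ge 34$. Then \eqref{eq: main} is an equality if and only if \eqref{eq: Noether} is an equality. In this case $P_2(X) \equiv 10 \pmod{11}$, and every integer $\ge 34$ in this residue class occurs.
\end{theorem}

In particular, both coefficients in \eqref{eq: main} are optimal. The $3$-folds in Theorem \ref{thm: main2} are classified in \cite{HZ,CHPZ}.

Both theorems rest on a structure result. Note that $\frac{3}{8} > \frac{4}{11}$.

\begin{theorem} \label{thm: main3}
	Let $X$ be a minimal $3$-fold of general type with $K_X^3 < \frac{3}{8}P_2(X) - 2$. Then $X$ is birationally fibered by $(1,2)$-surfaces.
\end{theorem}

\subsection{Noether inequalities with a basket term}
By \eqref{eq: RR}, Theorem \ref{thm: main1} can be read as a statement on singularities.

\begin{coro} \label{coro: basket}
	Let $X$ be a minimal $3$-fold of general type.
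	\begin{itemize}
		\item [(1)] We have
		$$
		K_X^3 > \frac{4}{3}\chi(\omega_X) + \frac{4}{9}l_2(X) - \frac{22}{9}.
		$$
		In particular, $X$ has fewer than $9K_X^3 + 12\chi(\CO_X) + 22$ non-Gorenstein points.
		\item [(2)] If $P_2(X) \ge 34$, then $K_X^3 \ge \frac{4}{3}\chi(\omega_X) + \frac{4}{9}l_2(X) - 2$.
		\item [(3)] If $q(X) > 0$, then $K_X^3 \ge \frac{4}{11}P_2(X)$. Equivalently,
		$$
		K_X^3 \ge \frac{4}{3}\chi(\omega_X) + \frac{4}{9}l_2(X).
		$$
	\end{itemize}
\end{coro}

Part (3) strengthens the Noether--Severi inequality $K_X^3 \ge \frac{4}{3}\chi(\omega_X)$ of \cite[Theorem 1.1]{HZ_Severi}, which is not used in the proof.

\subsection{Idea of the proof}
Suppose that $K_X^3 < \frac{3}{8}P_2(X) - 2$. The essential cases are those where the bicanonical image is a surface of small degree, or a $3$-fold of small degree which is covered twice. Adjunction theory then gives a fibration of the image by lines, conics, planes or quadrics. Applying Xiao's method \cite{Xiao} to the induced fibration of $X$, we find that its fibers are $(1,2)$-surfaces. This is Theorem \ref{thm: main3}.

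Now let $g: V \to B$ be a relatively minimal fibration in $(1,2)$-surfaces, and take $B = \PP^1$ for simplicity. As in \cite{HZ_Severi,HZ}, we use the section $\Gamma$ traced out by the base points of the canonical pencils of the fibers. Put $\gamma = (K_V \cdot \Gamma)$. The bundle $\CE = g_*\CO_V(2K_V)$ has rank four, and the sections vanishing on $\Gamma$ form a subbundle $\CE'$ of rank three. We prove (Propositions \ref{prop: discriminant} and \ref{prop: volume}) that
$$
\deg(\CE/\CE') \le 2\gamma, \qquad \deg\CE' \le 9\gamma + 6, \qquad K_V^3 \ge \frac{1}{3}\deg\CE' + \gamma.
$$
The last two inequalities are bicanonical counterparts of the estimates for $\gamma$ and $K_V^3$ in \cite[\S 3.2]{HZ}. The second comes from the Hessian of a bicanonical form along $\Gamma$. We express the Hessian as the determinant of a derivation, which shows that it has no pole at the singular points of $V$. Thus no classification of singular fibers is needed.

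Together, the three inequalities give $11K_V^3 \ge 4\chi(\CE) - 18$. It remains to deal with $H^1(\PP^1, \CE)$. Using log canonical thresholds on $(1,2)$-surfaces, we show that if this group is nonzero, then the three largest summands of $\CE$ have degrees at most $18$, $8$ and $4$ (Proposition \ref{prop: 33}). Hence $P_2(X) \le 19 + 9 + 5 = 33$.

\subsection{Notation and conventions}
A $3$-fold is \emph{minimal} if it is $\QQ$-factorial and terminal with nef canonical divisor. A \emph{fibration} is a surjective morphism with connected fibers. We say that $X$ is \emph{birationally fibered by $(1,2)$-surfaces} if some smooth model of $X$ has a fibration over a curve whose general fiber is a $(1,2)$-surface. For $\QQ$-divisors, $D \ge D'$ means that $D - D'$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. For a smooth surface $S$ of general type, $K_S^+$ denotes the pullback to $S$ of the canonical divisor of its minimal model.

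Given a minimal $3$-fold $X$ of general type, we write
$$
N = P_2(X).
$$
Theorems \ref{thm: main1} and \ref{thm: main3} are trivial for $N \le 5$, so \emph{we assume $N \ge 6$ in their proofs}. We fix a resolution $\pi: W \to X$ on which the movable part $|M|$ of $|2K_W|$ is base point free, and we replace $W$ by further blow-ups whenever necessary. Let $\phi: W \to Z \subseteq \PP^{N-1}$ be the morphism defined by $|M|$, where $Z$ is its image. We put
$$
A = 2\pi^*K_X.
$$
Then $A$ is nef, $A \ge M$, and $A^3 = 8K_X^3$.


\section{Fibered models for threefolds with large second plurigenus} \label{section: fibered}

This section proves Theorem \ref{thm: main3}. In the notation above, it says that
\begin{equation} \label{eq: 3N}
	A^3 \ge 3N - 16
\end{equation}
unless $X$ is birationally fibered by $(1,2)$-surfaces.

\subsection{Restriction to surfaces and curves}
We begin with two known results.

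\begin{lemma}[{\cite[Corollary 2.3]{CCJ}}] \label{lem: restriction}
	Let $S \subset W$ be a smooth surface of general type which is a semi-ample divisor. If $A - aS$ is pseudo-effective for some $a \ge 0$, then so is $A|_S - \frac{2a}{a+2}K_S^+$.
\end{lemma}

The reference assumes that $A \ge aS$ with $a > 0$ rational. Our form follows by taking a limit, since $A - a'S$ is big for $0 < a' < a$.

\begin{lemma}[{\cite[Lemmas 2.4 and 2.5]{CC}}] \label{lem: moving}
	Let $S$ be a smooth surface of general type which is not a $(1,2)$-surface. Then $(K_S^+ \cdot C) \ge 2$ for every curve $C$ through a very general point of $S$.
\end{lemma}

Suppose that $\dim Z = 2$, and let $C$ be a general fiber of the Stein factorization of $\phi$. Then $M^2 \equiv dC$ for an integer $d \ge N - 2 \ge 4$. With $\xi = (\pi^*K_X \cdot C)$, we have
\begin{equation} \label{eq: dxi}
	A^3 \ge (A \cdot M^2) = 2d\xi.
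\end{equation}

\begin{lemma} \label{lem: xi}
	We have $\xi \ge \frac{2}{3}$. If $d \ge 5$, then $\xi \ge \frac{d}{d+1}$.
\end{lemma}

\begin{proof}
	Let $S \in |M|$ be general. Since $K_S - dC \equiv K_W|_S$ is pseudo-effective, $(K_S^+)^2 \ge d(K_S^+ \cdot C) \ge d$. So $S$ is not a $(1,2)$-surface. Lemma \ref{lem: restriction} with $a = 1$ and Lemma \ref{lem: moving} give $\xi \ge \frac{2}{3}$.

	The class $(\pi^*K_X)|_S - \frac{d}{2}C$ is represented by an effective $\QQ$-divisor. In this situation, the inequality of M. Chen and K. Zuo (\cite[Theorem 3.1]{CZ}, see also \cite[\S 2.2]{CC}) states that $m\xi \ge \deg K_C + \roundup{\alpha}$ for each integer $m$ with $\alpha = (m - 3 - \frac{2}{d})\xi > 1$. Hence for each integer $k \ge 2$,
	$$
	\Big(k - \frac{2}{d}\Big)\xi > k - 1 \quad \Longrightarrow \quad \xi \ge \frac{k+2}{k+3}.
	$$
	Let $d \ge 5$. For $k = 2$ the hypothesis follows from $\xi \ge \frac{2}{3}$. For $3 \le k \le d - 2$ it follows from $\xi \ge \frac{k+1}{k+2}$. We conclude by induction on $k$.
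\end{proof}

\subsection{Surfaces of small degree}
It is well known that surfaces of small degree are ruled by lines or conics (see \cite{Reid_degree}). We need the following precise version, in which the ruling is given by an adjoint system.

\begin{lemma} \label{lem: ruled}
	Let $|H|$ be a base point free linear system on a smooth surface $\Sigma$ with $d = H^2 > 0$ and $3h^0(\Sigma, H) > 2d + 13$. Then $\Sigma$ has a fibration over a curve whose general fiber $l$ is rational and has degree $j = (H \cdot l) \in \{1, 2\}$. Moreover, $h^0(\Sigma, K_\Sigma + \frac{2}{j}H) \ge 2$.
\end{lemma}

\begin{proof}
	Let $\Lambda \in |H|$ be general. By Clifford's theorem, $H|_\Lambda$ is non-special. Hence $h^0(\Sigma, H) \le d + 2 - g(\Lambda)$. Together with the hypothesis, this gives $d \ge 8$ and
	\begin{equation} \label{eq: ruled}
		-3(K_\Sigma \cdot H) \ge H^2 + 22.
	\end{equation}
	In particular, $\Sigma$ is birationally ruled.

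	Contract a $(-1)$-curve $E$ with $(H \cdot E) \le 1$, and replace $H$ by its pushforward. Then $H$ stays nef, and both $H^2$ and $-(K_\Sigma \cdot H)$ increase by $(H \cdot E)$. So \eqref{eq: ruled} is preserved, as is the number $u = ((K_\Sigma + H) \cdot H)$. After finitely many steps we reach a pair $(\Sigma', H')$ with no such curve. Since $K_{\Sigma'}^2 \le 9$, \eqref{eq: ruled} gives
	$$
	(3K_{\Sigma'} + 2H')^2 \le 81 - 88 < 0.
	$$
	By the cone theorem, $3K_{\Sigma'} + 2H'$ is negative on a $K_{\Sigma'}$-negative extremal ray. By construction, this ray is not spanned by a $(-1)$-curve. Also $\Sigma' \ne \PP^2$, because $9t \ge t^2 + 22$ has no real solution. Therefore $\Sigma'$ is a $\PP^1$-bundle over a curve of some genus $b$, with fiber $l$ satisfying $0 < (H' \cdot l) < 3$. This gives the fibration of $\Sigma$.

	We compute the adjoint systems by the Kawamata--Viehweg vanishing theorem. If $j = 1$, then $g(\Lambda) = b$ and $h^0(\Sigma, K_\Sigma + 2H) = d + b - 1 \ge 7$. If $j = 2$, then $(K_{\Sigma'} + H')^2 = 0$, that is, $-(K_{\Sigma'} \cdot H') = u + 8(1 - b)$. Now \eqref{eq: ruled} becomes $u \ge 6 + 16b$, and $h^0(\Sigma, K_\Sigma + H) = 1 - b + \frac{u}{2} \ge 4$.
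\end{proof}

\subsection{Estimates along a fibration} \label{subsection: Xiao}
Let $f: W \to B$ be any fibration over a smooth curve, with general fiber $F$. We write $(D \cdot D')_F = (D \cdot D' \cdot F)$. We use the method of G. Xiao \cite{Xiao}, which was extended to $3$-folds by K. Ohno \cite{Ohno}.

Let $\CV \subseteq f_*\CO_W(M)$ be the subsheaf generated by the global sections. Its rank $r$ is the dimension of the image of $H^0(W, M) \to H^0(F, M|_F)$. Let
$$
a_1 \ge \cdots \ge a_r \ge 0
$$
be the Harder--Narasimhan slopes of $\CV$, repeated according to rank. Since $\CV$ contains $\CO_B^{\oplus r}$ with a quotient of length $\deg\CV$, we have
\begin{equation} \label{eq: N}
	N \le a_1 + \cdots + a_r + r.
\end{equation}
Let $\CV_i$ be the term of the Harder--Narasimhan filtration whose minimal slope is $a_i$. It has rank at least $i$. After blowing up, the image of $f^*\CV_i \to \CO_W(M)$ is a line bundle $\CO_W(M_i)$. Then $M_i \le M_r = M$, and $M_i - a_iF$ is nef.

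\begin{lemma} \label{lem: Xiao}
	For any indices $i$, $j$, $k$, we have
	$$
	A^3 \ge a_i(M_j \cdot M_k)_F + a_j(A \cdot M_k)_F + a_k(A^2)_F,
	$$
	and the three terms on the right are non-negative.
\end{lemma}

\begin{proof}
	Put $D_i = M_i - a_iF$. Since $A \ge D_i + a_iF$ and all these divisors are nef,
	\begin{align*}
		A^3 & \ge a_k(A^2)_F + (A^2 \cdot D_k), \\
		(A^2 \cdot D_k) & \ge a_j(A \cdot M_k)_F + (A \cdot D_j \cdot D_k), \\
		(A \cdot D_j \cdot D_k) & \ge a_i(M_j \cdot M_k)_F. \qedhere
	\end{align*}
\end{proof}

Set $\theta = \frac{a_1}{a_1 + 2}$. As $A - a_1F$ is pseudo-effective, so is $A|_F - 2\theta K_F^+$ by Lemma \ref{lem: restriction}. Therefore
\begin{equation} \label{eq: theta}
	(A^2)_F \ge 4\theta^2(K_F^+)^2, \qquad (A^2)_F \ge (A \cdot M_i)_F \ge 2\theta(K_F^+ \cdot M_i|_F).
\end{equation}
We also have the elementary inequalities
\begin{equation} \label{eq: elementary}
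	\theta a_1 \ge a_1 - 2, \qquad \theta^2a_1 \ge a_1 - 4, \qquad 4\theta a_i \ge 3a_i - 2.
\end{equation}
For the last one, it suffices to note that $(3 - 4\theta)a_1 \le 2$, which is equivalent to $(a_1 - 2)^2 \ge 0$.

\begin{prop} \label{prop: Xiao}
	The inequality \eqref{eq: 3N} holds in each of the following cases:
	\begin{itemize}
		\item [(1)] $r = 1$;
		\item [(2)] $r = 2$ and $(K_F^+ \cdot M|_F) \ge 2$;
		\item [(3)] $r = 3$ and $(K_F^+ \cdot M|_F) \ge 4$;
		\item [(4)] $F$ is not a $(1,2)$-surface, and $\phi|_F$ has degree two onto a plane;
		\item [(5)] $F$ is not a $(1,2)$-surface, and $\phi|_F$ has degree two onto a quadric surface.
	\end{itemize}
\end{prop}

\begin{proof}
	Write $s = a_1 + \cdots + a_r$. By \eqref{eq: N}, it is enough to show that $A^3 \ge 3s + 3r - 16$. We use Lemma \ref{lem: Xiao}, \eqref{eq: theta} and \eqref{eq: elementary} throughout.

	In case (1), $A^3 \ge 4\theta^2a_1 \ge 3\theta^2a_1 \ge 3s - 12$. In case (2), $A^3 \ge 4\theta(a_1 + a_2) \ge 3s - 4$. In case (3), $A^3 \ge 8\theta(a_1 + a_3) \ge 4\theta s \ge 3s - 6$.

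	In case (4), we have $r = 3$. We claim that $(K_F^+)^2 \ge 2$. Otherwise $(K_F^+)^2 = 1$, and $P_2(F) \ge 3$ forces $p_g(F) = 1$ and $P_2(F) = 3$. Then $\phi|_F$ is the bicanonical map of $F$, which has degree four by \cite{Catanese}, a contradiction. By the claim and Lemma \ref{lem: moving}, the number $y = (A^2)_F$ satisfies $y \ge \max\{4\theta, 8\theta^2\}$. Since $(M_2 \cdot M)_F = 2$, we get
	$$
	A^3 \ge 2a_1 + 4\theta a_2 + ya_3, \qquad A^3 \ge 4\theta a_1 + ya_2.
	$$
	If $a_1 \le 6$, then $4\theta \le 3$, and the first inequality gives
	$$
	3s - A^3 \le a_1 + 2(3 - 4\theta)a_1 = \frac{a_1(14 - a_1)}{a_1 + 2} < 7.
	$$
	If $a_1 \ge 6$, then $4\theta \ge 3$ and $y \ge \frac{9}{2}$. The average of the two inequalities gives
	$$
	A^3 \ge (1 + 2\theta)a_1 + \frac{15}{4}a_2 + \frac{9}{4}a_3 \ge 3s - 4.
	$$

	In case (5), we have $r = 4$. The quadric has a hyperplane section consisting of two very general lines. So $(K_F^+ \cdot M|_F) \ge 4$ by Lemma \ref{lem: moving}. Also $(A^2)_F \ge (M^2)_F = 4$. The fixed part of a pencil of hyperplane sections is at most a line, and a net has no fixed part. Thus $(M_2 \cdot M)_F \ge 2$ and $(M_3 \cdot M)_F = 4$. It follows that
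	$$
	A^3 \ge 2a_1 + 8\theta a_2 + 4a_4, \qquad A^3 \ge 4a_1 + 8\theta a_3 + 4a_4.
	$$
	Their average gives $A^3 \ge 3a_1 + 4\theta(a_2 + a_3) + 4a_4 \ge 3s - 4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main3}}
Assume that $X$ is not birationally fibered by $(1,2)$-surfaces. We verify \eqref{eq: 3N} in three steps.

\textbf{Step 1}. Suppose that $\dim Z \le 2$. If $Z$ is a curve, Proposition \ref{prop: Xiao} (1) applies to the Stein factorization of $\phi$.

If $Z$ is a surface, we may assume that $\phi$ factors through a fibration $\psi: W \to \Sigma$ onto a smooth surface. Let $H$ be the pullback to $\Sigma$ of a hyperplane, and let $d = H^2$. If $3N \le 2d + 13$, then \eqref{eq: dxi} and Lemma \ref{lem: xi} give
$$
A^3 \ge 2d\xi \ge 2d - 3 \ge 3N - 16.
$$
Otherwise, let $f$ be the composition of $\psi$ with the fibration in Lemma \ref{lem: ruled}. Then $r \le j + 1$ and $M|_F \equiv jC$, where $C$ is a general fiber of $\psi$. By Lemma \ref{lem: moving}, $(K_F^+ \cdot M|_F) \ge 2j$. So one of the cases (1)--(3) of Proposition \ref{prop: Xiao} applies.

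\textbf{Step 2}. Suppose that $\dim Z = 3$ and $\deg\phi \ne 2$. Put $D = \deg Z \ge N - 3$. Then $A^3 \ge M^3 = D\deg\phi$, which settles the case $\deg\phi \ge 3$.

If $\phi$ is birational, the intersection $\Lambda$ of two general members of $|M|$ maps birationally onto a non-degenerate curve of degree $D$ in $\PP^{N-3}$. By adjunction, $2g(\Lambda) - 2 > 2D$. On the other hand, Castelnuovo's bound says that
$$
g(\Lambda) \le \sum_{i \ge 1}\max\{0, D - 1 - i(N - 4)\}.
$$
If $D - 1 \le 3(N - 4)$, the sum is at most $\frac{2}{3}(D - 1) + \frac{1}{3}(D - 1)$, which is impossible. Hence $A^3 \ge D \ge 3N - 10$.

\textbf{Step 3}. Suppose that $\dim Z = 3$ and $\deg\phi = 2$. We may assume that $2D < 3N - 16$. Let $Y \to Z$ be a resolution, and let $H$ be the pullback of a hyperplane. Blowing up $Y$, we may assume that for $k = 1, 2$ the map $\Phi_k$ defined by $|K_Y + (k+1)H|$ is a morphism whenever this system is non-empty. We may also assume that $\phi$ lifts to $\psi: W \to Y$.

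Let $\Sigma \in |H|$ be general. Since $3h^0(\Sigma, H|_\Sigma) \ge 3(N - 1) > 2D + 13$, Lemma \ref{lem: ruled} applies to $\Sigma$. Let $l$ and $j$ be as in that lemma, and put $k = \frac{2}{j}$. The system $|K_\Sigma + kH|_\Sigma|$ has positive dimension and has degree zero on $l$. So it contracts $l$ and maps $\Sigma$ onto a curve. Since $H^1(Y, K_Y + kH) = 0$, this map is $\Phi_k|_\Sigma$.

It follows that $\Phi_k(Y)$ is a curve. Indeed, if $\Phi_k$ were generically finite, so would be $\Phi_k|_\Sigma$. If $\Phi_k(Y)$ were a surface, the big divisor $\Sigma$ would meet a general fiber of $\Phi_k$ and so dominate this surface.

Let $p: Y \to B$ be the Stein factorization of $\Phi_k$, with general fiber $G$. Then $G \cap \Sigma$ is a reduced union of general fibers of the ruling of $\Sigma$. It is connected, being a nef and big divisor on $G$. Hence $(H^2 \cdot G) = j$, and $G$ maps birationally onto a plane or a quadric surface in $Z$. Every component of $F = \psi^{-1}(G)$ is of general type and dominates the rational surface $G$. Thus $F$ is irreducible and has degree two over $G$. Now case (4) or (5) of Proposition \ref{prop: Xiao} applies to $f = p \circ \psi$. \qed


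\section{Bicanonical sheaves of fibrations in $(1,2)$-surfaces} \label{section: 12}

In this section, $X$ is birationally fibered by $(1,2)$-surfaces over a smooth curve $B$ of genus $b$. Let
$$
g: V \to B
$$
be a relative minimal model of the fibration. Thus $V$ is $\QQ$-factorial and terminal, $K_V$ is $g$-nef, and a general fiber $F$ is a minimal $(1,2)$-surface contained in the smooth locus of $V$. We do not assume that $K_V$ is nef. We may suppose that there is a birational morphism $\mu: W \to V$, and we put $f = g \circ \mu$.

\subsection{Setting} \label{subsection: setting}
We use the following facts on $F$ (see \cite[\S 2]{Horikawa} and \cite{Bombieri}). We have $q(F) = 0$, and $\mathrm{Pic}(F)$ is torsion free. A basis $x_1$, $x_2$ of $H^0(F, K_F)$ has a single common zero $P$, at which $x_1$ and $x_2$ are local coordinates. The space $H^0(F, 2K_F)$ has a basis $x_1^2$, $x_1x_2$, $x_2^2$, $y$ with $y(P) \ne 0$. It defines a finite double cover $\bar{F} \to Q$ of the quadric cone $Q \subset \PP^3$ by the canonical model $\bar{F}$, and the only point over the vertex is the smooth point $P$.

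The closure of the locus of the points $P$ is a section $\Gamma$ of $g$. Let
$$
\CE = g_*\CO_V(2K_V).
$$
This is a vector bundle of rank four with $h^0(B, \CE) = N$. Let $\CE' \subset \CE$ be the subbundle of rank three whose general fiber is $\Sym^2H^0(F, K_F)$. Its sections are those vanishing at the generic point of $\Gamma$. We put
$$
\gamma = (K_V \cdot \Gamma), \qquad e' = \deg\CE', \qquad e'' = \deg(\CE/\CE').
$$
The equation of $Q$ spans a line subbundle $\CQ \subset \Sym^2\CE'$. This equation is a quadratic form of rank three, so its determinant is a nonzero map $\CQ^{\otimes 3} \to (\det\CE')^{\otimes 2}$. Therefore
\begin{equation} \label{eq: Q}
	\deg\CQ \le \frac{2}{3}e'.
\end{equation}

\subsection{Two estimates along the section}

\begin{prop} \label{prop: discriminant}
	The following statements hold:
	\begin{itemize}
		\item [(1)] $e'' \le 2\gamma$.
		\item [(2)] There are a line bundle $\CD$ on $B$ with $\deg\CD \le 6\gamma - 4(b - 1)$ and a quadratic form $\delta: \CE' \to \CD$ whose restriction to a general fiber is a nonzero multiple of the discriminant on $\Sym^2H^0(F, K_F)$.
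		\item [(3)] $e' \le 9\gamma - 6(b - 1)$.
	\end{itemize}
\end{prop}

\begin{proof}
	Choose $n > 0$ such that $nK_V$ is Cartier. For a local section $s$ of $\CE$, the restriction $s^n|_\Gamma$ depends only on the class of $s$ modulo $\CE'$. This gives a nonzero map $(\CE/\CE')^{\otimes n} \to \CO_\Gamma(2nK_V)$, and (1) follows.

	For (2), let $s$ be a local section of $\CE'$. Its restriction to a general fiber vanishes to order at least two at $P$. So it has a well-defined Hessian determinant $\delta(s)$, which lies in $\omega_F^{\otimes 2} \otimes \omega_V^{\otimes 4}$ at $P$. Thus $\delta(s)$ is an element of the fiber of $\omega_V^{\otimes 6} \otimes g^*\omega_B^{\otimes(-2)}$ at the generic point of $\Gamma$. Let $\CD$ be the sheaf on $\Gamma \simeq B$ formed by the elements of this fiber whose $n$-th power is a regular section of $\CO_\Gamma(6nK_V - 2ng^*K_B)$. It is a line bundle of degree at most $6\gamma - 4(b - 1)$. We have to show that $\delta(s)$ is a section of $\CD$, including at the points where $V$ is singular.

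	Let $\nu: U \to V$ be the index one cover of a small affine neighborhood of a point of $\Gamma$. Then $U$ is normal, $\nu$ is \'etale over the smooth locus of $V$, and $\omega_U$ has a generator $\eta$. Let $I \subset \CO(U)$ be the prime ideal of a component $\tilde{\Gamma}$ of $\nu^{-1}(\Gamma)$, and let $t$ be a local parameter on $B$. Write $\nu^*s = u\eta^2$ with $u \in \CO(U)$. The formula
	$$
	dt \wedge du \wedge dv = \partial(v)\,\eta
	$$
	defines a derivation $\partial$ of $\CO(U)$. Indeed, $\partial(v)$ is regular on the smooth locus of $U$, and $U$ is normal.

	Near a general point of $\tilde{\Gamma}$, take coordinates $(t, z_1, z_2)$ with $I = (z_1, z_2)$, and write $\eta = w\,dt \wedge dz_1 \wedge dz_2$. There we have $u \in I^2$ and
	$$
	\partial = \frac{1}{w}\Big(\frac{\partial u}{\partial z_1}\frac{\partial}{\partial z_2} - \frac{\partial u}{\partial z_2}\frac{\partial}{\partial z_1}\Big).
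	$$
	Since $I$ is prime, it follows that $\partial(\CO(U)) \subseteq I$. Hence $\partial$ induces an $\CO(\tilde{\Gamma})$-linear endomorphism of the finitely generated module $I/I^2$, which has rank two. By the Cayley--Hamilton theorem, its eigenvalues at the generic point are integral over $\CO(\tilde{\Gamma})$. So their product $\Delta$ is regular on the normalization of $\tilde{\Gamma}$. The local formula for $\partial$ gives
	$$
	\Delta = \frac{1}{w^2}\det\Big(\frac{\partial^2u}{\partial z_i\partial z_j}\Big)\Big|_{\tilde{\Gamma}}, \qquad \text{that is,} \qquad \nu^*\delta(s) = \Delta\,\eta^6(dt)^{-2}.
	$$
	Up to a unit, $\eta^n$ is the pullback of a local generator of $\CO_V(nK_V)$. Therefore $\delta(s)^n$ has no pole, and (2) is proved.

	Finally, the discriminant of binary quadratic forms is non-degenerate. So $\delta$ induces an injection $\CE' \to (\CE')^\vee \otimes \CD$. Hence $2e' \le 3\deg\CD$, which gives (3).
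\end{proof}

\begin{prop} \label{prop: volume}
	We have $K_V^3 \ge \frac{1}{3}e' + \gamma$. If equality holds and $e'' = 2\gamma$, then $2K_V$ is Cartier.
\end{prop}

\begin{proof}
	Let $D$ be a divisor on $B$ of large degree $c$. Then $\CE'(D)$ and $\CE(D)$ are globally generated. Since $K_V$ is $g$-semi-ample, $R = \mu^*(2K_V + g^*D)$ is nef and big, and $R^3 = 8K_V^3 + 12c$. After blowing up $W$, the sections of $\CE'(D)$ and $\CE(D)$ define linear systems with base point free movable parts $M'$ and $M''$. Both $R - M'$ and $R - M''$ are effective.

	The bundle $\CE'(D)$ maps $W$ onto the conic bundle in $\PP(\CE'(D))$ defined by $\CQ$. By \eqref{eq: Q}, its degree with respect to the tautological class is
	$$
	2(e' + 3c) - (\deg\CQ + 2c) \ge \frac{4}{3}e' + 4c.
	$$
	A general fiber of this map is a canonical curve of a fiber of $g$, on which $R$ has degree two. Thus $(R \cdot M'^2) \ge \frac{8}{3}e' + 8c$.

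	At the generic point of $\Gamma$, the base ideal of $\CE'$ is the square of the ideal of $\Gamma$. So the exceptional divisor $E$ of the blow-up of this point appears on $W$. We have $R \ge M' + 2E$, and $M'$ has degree two on a general fiber of $E \to \Gamma$. Hence $(R \cdot M' \cdot E) = 2(2\gamma + c)$, and
	$$
	R^3 \ge (R^2 \cdot M') \ge (R \cdot M'^2) + 2(R \cdot M' \cdot E) \ge \frac{8}{3}e' + 8\gamma + 12c.
	$$
	This is the desired inequality.

	Likewise, $\CE(D)$ maps $W$ with degree two onto the quadric bundle in $\PP(\CE(D))$ defined by $\CQ$. Therefore
	$$
	M''^3 = 2\big(2(e' + e'' + 4c) - (\deg\CQ + 2c)\big) \ge \frac{8}{3}e' + 4e'' + 12c.
	$$
	Under the assumptions of the second statement, we get $M''^3 \ge R^3$. Subtracting a nonzero effective divisor from a nef and big divisor strictly decreases the volume \cite[Theorem A]{FKL}. Hence $R = M''$. In particular, $|M''|$ contracts the fibers of $\mu$. So for any $x \in V$, a general member of $|2K_V + g^*D|$ avoids $x$, and $2K_V$ is Cartier at $x$.
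\end{proof}

By the two propositions, the numbers
$$
\varepsilon_1 = 2\gamma - e'', \qquad \varepsilon_2 = 9\gamma - 6(b - 1) - e', \qquad \varepsilon_3 = K_V^3 - \frac{1}{3}e' - \gamma
$$
are non-negative. Since $\chi(\CE) = e' + e'' - 4(b - 1)$, we obtain the identity
\begin{equation} \label{eq: identity}
	11K_V^3 = 4\chi(\CE) + 18(b - 1) + 4\varepsilon_1 + \frac{1}{3}\varepsilon_2 + 11\varepsilon_3.
\end{equation}

If $K_V$ is nef, then $K_V^3 = K_X^3$. In this case $H^1(V, 2K_V) = 0$ by the Kawamata--Viehweg vanishing theorem, so $H^1(B, \CE) = 0$ and $\chi(\CE) = N$. By the cone theorem, $K_V$ is nef whenever $b \ge 1$.

\subsection{The case of a rational base} \label{subsection: rational}
In this subsection, $B = \PP^1$. Write
$$
\CE = \bigoplus_{i=1}^4\CO_{\PP^1}(a_i), \qquad a_1 \ge a_2 \ge a_3 \ge a_4.
$$
The non-negative $a_i$ are exactly the slopes in \S \ref{subsection: Xiao}.

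\begin{lemma} \label{lem: rational}
	The following statements hold:
	\begin{itemize}
		\item [(1)] $a_4 \ge -2$, and $K_V + F$ is nef and big;
		\item [(2)] $K_X^3 \ge K_V^3$, with equality only if $K_V$ is nef.
	\end{itemize}
\end{lemma}

\begin{proof}
	We apply Kawamata's extension theorem (\cite[Theorem A]{Kawamata}, see also \cite[Theorem 2.2]{CCJ}) on a resolution of $V$. Since $K_V$ is big and $F$ moves, it shows that
	$$
	H^0(V, m(K_V + F)) \to H^0(F, mK_F)
	$$
	is surjective for $m \ge 2$. The case $m = 2$ gives $a_4 \ge -2$. For large $m$, the base locus of $|m(K_V + F)|$ is disjoint from $F$, so it contains no horizontal curve. As $K_V$ is $g$-nef, (1) follows.

	For (2), let $F'$ be a general fiber of $f$, and put $v(t) = \vol(K_W + tF')$ for $0 \le t \le 1$. Then $v(0) = K_X^3$, and $v(1) = K_V^3 + 3$ by (1). By \cite[Theorem A and Corollary C]{BFJ}, $v$ is continuously differentiable, and $\frac{1}{3}v'(t)$ is the restricted volume of $K_W + tF'$ along $F'$. This restricted volume is at most $\vol(F') = 1$, and at $t = 0$ it equals $((\pi^*K_X)|_{F'})^2$. Hence $K_X^3 \ge K_V^3$, and equality forces $((\pi^*K_X)|_{F'})^2 = 1$.

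	By the negativity lemma, $G = \mu^*K_V - \pi^*K_X$ is effective. In the equality case, $K_{F'}^+$ and $K_{F'}^+ - G|_{F'}$ are nef with the same square. So $G|_{F'} = 0$ by the Hodge index theorem. Then $G$ is vertical, and $\mu^*K_V$ is non-negative on all horizontal curves. Thus $K_V$ is nef (compare \cite[Lemma 3.2]{CCJ}).
\end{proof}

J. Koll\'ar proved in the appendix to \cite{CCJ} that the pair $(F, \frac{1}{10}\Delta)$ is log canonical for every effective $\QQ$-divisor $\Delta \sim_\QQ K_F$. We need bounds for linear subsystems of $|2K_F|$ as well.

\begin{lemma} \label{lem: lct}
	Let $\mathfrak{b}$ be the base ideal of a subspace of $H^0(F, 2K_F)$ of dimension $i$. Then $\lct(F; \mathfrak{b})$ is at least $\frac{1}{20}$, $\frac{1}{10}$, $\frac{1}{6}$ for $i = 1$, $2$, $3$, respectively.
\end{lemma}

\begin{proof}
	The case $i = 1$ is Koll\'ar's theorem. For $i = 2$ or $3$, the subspace cuts out a line or a point $\Pi \subset \PP^3$. If $\Pi$ is a line on $Q$, then $\mathfrak{b} = \fm_P \cdot \CO_F(-C)$ with $C \in |K_F|$. The threshold is $1$ at $P$, and it is at least $\frac{1}{10}$ elsewhere by Koll\'ar's theorem.

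	Otherwise, the ideal $\mathfrak{a} \subseteq \CO_Q$ of $\Pi \cap Q$ has colength at most $4 - i$. So $\mathfrak{a}$ contains $\fm_z^{4-i}$ locally at each point $z \in Q$. Let $x \in \bar{F}$ lie over $z$. If $x$ is a smooth point, then $\fm_z\CO_{\bar{F}, x} \supseteq \fm_x^2$, and the threshold at $x$ is at least $\frac{1}{2}$. If $x$ is singular, it is a Du Val point $w^2 = h(u, v)$, where $u$, $v$ are coordinates at $z$. Then $w$ is integral over $(u, v)$, so $\fm_z$ generates on $F$ the ideal of the fundamental cycle. The coefficients of this cycle are at most $6$, and at most $4$ unless $x$ is of type $E_8$.

	It remains to treat $i = 2$ and $h = u^3 + v^5$. Now $\mathfrak{a}$ contains a nonzero linear form $\ell$ in $u$ and $v$. It suffices to show that $(\CC^2, \frac{1}{2}\{h = 0\} + \frac{1}{10}\{\ell = 0\})$ is log canonical at the origin. Blow up with weights $(5, 3)$. The exceptional curve has log discrepancy at least $8 - \frac{15}{2} - \frac{5}{10} = 0$. The different on it of the strict transform of the boundary is supported at three points, with coefficients at most $\frac{1}{2}$, $\frac{2}{3} + \frac{1}{30}$ and $\frac{4}{5} + \frac{1}{50}$. We conclude by inversion of adjunction.
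\end{proof}

The next argument refines the proof of the ampleness of $\CE$ in \cite[\S 3.3]{HZ}, where Koll\'ar's theorem is combined with vanishing in a similar way.

\begin{prop} \label{prop: 33}
	If $H^1(\PP^1, \CE) \ne 0$, then $a_1 \le 18$, $a_2 \le 8$ and $a_3 \le 4$. In particular, $N \le 33$.
\end{prop}

\begin{proof}
	Suppose that the bound fails for $a = a_i$. We may assume that $\mu$ is a log resolution of the system $|2K_V - aF|$. Write
	$$
	\mu^*(2K_V - aF) \sim M_a + G,
	$$
	where $|M_a|$ is the base point free movable part and $G \ge 0$ is the fixed $\QQ$-divisor. The divisor
	$$
	L = \mu^*K_V - \frac{1}{a+2}G \equiv \frac{a}{a+2}\mu^*(K_V + F) + \frac{1}{a+2}M_a
	$$
	is nef and big by Lemma \ref{lem: rational}. By the Kawamata--Viehweg vanishing theorem, the sheaf $\CF = f_*\CO_W(K_W + \roundup{L})$ satisfies $H^1(\PP^1, \CF) = 0$. Since $\roundup{L} \le K_W$, it is a subsheaf of $f_*\CO_W(2K_W) = \CE$.

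	The restriction of $H^0(V, 2K_V - aF)$ to a general fiber has dimension at least $i$. Let $\mathfrak{b}$ be its base ideal. By Lemma \ref{lem: lct}, $\lct(F; \mathfrak{b}) > \frac{1}{a+2}$. So the multiplier ideal $\mathcal{J}$ of $\mathfrak{b}^{1/(a+2)}$ is trivial, and $\CF$ has rank $h^0(F, \CO_F(2K_F) \otimes \mathcal{J}) = 4$. Hence $H^1(\PP^1, \CE) = 0$, a contradiction.

	Finally, $a_4 < 0$, so $N \le 19 + 9 + 5$.
\end{proof}

The following proposition is needed only for Theorem \ref{thm: main1} (1).

\begin{prop} \label{prop: h1=2}
	If $h^1(\PP^1, \CE) \ge 2$, then $11K_X^3 > 4N - 22$.
\end{prop}

\begin{proof}
	By Lemma \ref{lem: rational}, $a_3 = a_4 = -2$. So $r \le 2$ in the notation of \S \ref{subsection: Xiao}. Let $F'$ be a general fiber of $f$. The assertion follows from \eqref{eq: 3N}, so by Proposition \ref{prop: Xiao} we may assume that $r = 2$ and $(K_{F'}^+ \cdot M|_{F'}) = 1$.

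	Then $|2K_V|$ restricts to a pencil on $F$ whose movable part has canonical degree one. By parity and the Hodge index theorem, this movable part is numerically equivalent to $K_F$. Hence it is $|K_F|$, and the pencil is $x \cdot H^0(F, K_F)$ for some $x \in H^0(F, K_F)$. It follows that
	$$
	\CV = \CO_{\PP^1}(a_1) \oplus \CO_{\PP^1}(a_2) \subset \CE'.
	$$
	Put $s = a_1 + a_2 = N - 2 \ge 4$. As $a_1 > 0$, the image $Z$ is a surface, and the curve $C$ in \eqref{eq: dxi} is the strict transform of a general canonical curve of $F$. We have $d \ge s$, and we must show that
	\begin{equation} \label{eq: goal}
		11A^3 > 32s - 112.
	\end{equation}

	\textbf{Case 1}: $s \le 9$. We use \eqref{eq: dxi} and Lemma \ref{lem: xi}. They give $A^3 \ge \frac{16}{3}$ for $s = 4$, and $A^3 \ge \frac{2s^2}{s+1}$ for $5 \le s \le 9$. Both imply \eqref{eq: goal}, the latter because $10s^2 - 80s - 112 < 0$ in this range.

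	\textbf{Case 2}: $s \ge 10$ and $a_2 \le 3$. Now $\xi \ge \frac{10}{11}$. Also $a_1 \ge 7$, which implies $5\theta a_1 \ge 4a_1 - 1$. Since $K_{F'}^+ \ge C$, Lemma \ref{lem: restriction} gives $(A^2)_{F'} \ge 2\theta(A \cdot C) = 4\theta\xi$. By Lemma \ref{lem: Xiao},
	$$
	11A^3 \ge 44\theta\xi a_1 \ge 32a_1 - 8 \ge 32s - 104.
	$$

	\textbf{Case 3}: $a_2 \ge 4$. A general element of $x \cdot H^0(F, K_F)$ has nonzero discriminant. So the form $\delta$ of Proposition \ref{prop: discriminant} does not vanish on the image of a general map $\CO_{\PP^1}(a_2) \to \CV$. Therefore $2a_2 \le 6\gamma + 4$, and $\gamma \ge \frac{2}{3}$.

	The line bundle $\CE'/\CV$ has degree $-4 - e''$, and it receives a nonzero map from $\Sym^2g_*\CO_V(K_V)$. By Fujita's semi-positivity theorem \cite{Fujita}, both summands of $g_*\CO_V(K_V)$ have degree at least $-2$. Hence $e'' \le 0$ and $\varepsilon_1 \ge \frac{4}{3}$. Since $\chi(\CE) = N - 2$, Lemma \ref{lem: rational} and \eqref{eq: identity} give
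	$$
	11K_X^3 \ge 4(N - 2) - 18 + \frac{16}{3} > 4N - 22.
	$$
	This completes the proof.
\end{proof}


\section{Noether inequalities for the second plurigenus}

We now combine the results of \S \ref{section: fibered} and \S \ref{section: 12}.

\begin{proof}[Proof of Theorem \ref{thm: main1}]
	If \eqref{eq: 3N} holds, then
	\begin{equation} \label{eq: generic}
		11K_X^3 \ge 4N - 22 + \frac{N}{8}.
	\end{equation}
	This gives (1), and it gives (2) with a strict inequality. By Theorem \ref{thm: main3}, we may therefore assume that $X$ is as in \S \ref{section: 12}.

	If $H^1(B, \CE) = 0$, then $\chi(\CE) = N$. We have $K_X^3 \ge K_V^3$, by Lemma \ref{lem: rational} when $b = 0$ and by the nefness of $K_V$ when $b \ge 1$. So \eqref{eq: identity} gives
	\begin{equation} \label{eq: final}
		11K_X^3 \ge 11K_V^3 = 4N + 18(b - 1) + 4\varepsilon_1 + \frac{1}{3}\varepsilon_2 + 11\varepsilon_3 \ge 4N - 18.
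	\end{equation}

	Suppose that $H^1(B, \CE) \ne 0$. Then $K_V$ is not nef, so $b = 0$, and $N \le 33$ by Proposition \ref{prop: 33}. This finishes the proof of (2). If $h^1(\PP^1, \CE) = 1$, then Lemma \ref{lem: rational} and \eqref{eq: identity} give
	$$
	11K_X^3 > 11K_V^3 \ge 4(N - 1) - 18.
	$$
	If $h^1(\PP^1, \CE) \ge 2$, we apply Proposition \ref{prop: h1=2}. Thus (1) holds in all cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro: basket}]
	By \eqref{eq: RR},
	$$
	11K_X^3 - 4P_2(X) = 9K_X^3 - 12\chi(\omega_X) - 4l_2(X).
	$$
	Each non-Gorenstein point contributes at least $\frac{1}{4}$ to $l_2(X)$. So (1) and (2) follow from Theorem \ref{thm: main1}.

	If $q(X) > 0$, pulling back isogenies by the Albanese morphism gives connected \'etale covers of $X$ of arbitrarily large degree $n$. Such a cover multiplies each term on the right of \eqref{eq: RR} by $n$. Applying Theorem \ref{thm: main1} (1) to a minimal model of the cover, we get $11nK_X^3 > 4nP_2(X) - 22$. Letting $n \to \infty$ proves (3).
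\end{proof}


\section{Threefolds attaining the equality}

This section proves Theorem \ref{thm: main2}. As in \cite{HZ}, the basket is determined by comparing an estimate for a plurigenus with Reid's formula. Here the estimate is a lower bound for $P_4(X)$.

\subsection{From the equality to the Noether line}

\begin{prop} \label{prop: equality}
	If $N \ge 34$ and $11K_X^3 = 4N - 18$, then $K_X^3 = \frac{4}{3}p_g(X) - \frac{10}{3}$.
\end{prop}

\begin{proof}
	By \eqref{eq: generic} and Theorem \ref{thm: main3}, we are in the setting of \S \ref{section: 12}. By Proposition \ref{prop: 33}, $H^1(B, \CE) = 0$. Both inequalities in \eqref{eq: final} are now equalities. So $b = 0$ and $\varepsilon_1 = \varepsilon_2 = \varepsilon_3 = 0$, and $K_V$ is nef by Lemma \ref{lem: rational}. We may thus replace $X$ by $V$. Then
	$$
	e' = 9\gamma + 6, \qquad e'' = 2\gamma, \qquad K_X^3 = 4\gamma + 2, \qquad N = 11\gamma + 10.
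	$$

	Multiplication of sections embeds the rank nine bundle $(\Sym^2\CE)/\CQ$ into $g_*\CO_V(4K_V)$. By \eqref{eq: Q},
	$$
	P_4(X) \ge 5\deg\CE - \deg\CQ + 9 \ge 49\gamma + 35.
	$$
	By Proposition \ref{prop: volume}, $2K_X$ is Cartier. So every point in the basket has type $\frac{1}{2}(1, -1, 1)$, and \cite[Corollary 10.3]{Reid} gives
	$$
	P_4(X) = 7K_X^3 + 7\chi(\omega_X) + 2l_2(X) = 2N + 6K_X^3 + \chi(\omega_X).
	$$
	It follows that $\chi(\omega_X) \ge 3\gamma + 3$. (By \eqref{eq: RR}, this already forces $l_2(X) = 0$.)

	Since $b = q(F) = 0$, we have $q(X) = 0$. Hence
	$$
	p_g(X) \ge \chi(\omega_X) + 1 \ge 3\gamma + 4,
	$$
	that is, $K_X^3 \le \frac{4}{3}p_g(X) - \frac{10}{3}$. As $N \ge 34$, we have $\gamma > 2$ and $p_g(X) \ge 11$. The opposite inequality is \eqref{eq: Noether}.
\end{proof}

\subsection{The converse and examples}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
	One implication is Proposition \ref{prop: equality}. Conversely, suppose that $N \ge 34$ and $K_X^3 = \frac{4}{3}p_g(X) - \frac{10}{3}$. Theorem \ref{thm: main1} gives $K_X^3 > 10$, so $p_g(X) \ge 11$. By \cite[Theorem 1.2]{HZ}, such a $3$-fold is Gorenstein with $h^1(X, \CO_X) = h^2(X, \CO_X) = 0$, and $p_g(X) = 3m - 2$ for an integer $m \ge 5$. Then \eqref{eq: RR} gives
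	$$
	K_X^3 = 4m - 6, \qquad P_2(X) = 11m - 12.
	$$
	So \eqref{eq: main} is an equality, and $P_2(X) \equiv 10 \pmod{11}$.

	Finally, for every $m \ge 5$ there is a minimal $3$-fold with $p_g(X) = 3m - 2$ and $K_X^3 = 4m - 6$ (\cite{Kobayashi}, see also \cite[\S 5.2]{HZ}). These realize the values $P_2(X) = 43, 54, 65, \ldots$.
\end{proof}

\end{document}
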